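# One cusp suffices: complex-hyperbolic Dehn fillings without Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cerbo and Golla found four-cusped complex-hyperbolic surfaces whose Dehn fillings violate the Hitchin–Thorpe inequality. They asked whether filling a single cusp can already be obstructed. We construct infinitely many *one-cusped* surfaces whose closed Dehn filling admits no Einstein metric. We also construct non-Einstein fillings that satisfy the strict Hitchin–Thorpe inequality. Finally, we show that filling one cusp of Euler number $e$ can be obstructed whenever $8\mid e$, but never when $e\le 2$.

## 1. Introduction

A *cusped surface* $X$ is a noncompact finite-volume quotient of the ball $\mathbb B^2$ by a torsion-free lattice, all of whose cusps are torus-like. It has a smooth toroidal compactification $(Z,D)$, where $D=Z\setminus X$ is a disjoint union of elliptic curves $D_i$. The *Euler number* of the $i$-th cusp is $-D_i^2>0$, and $\chi(X)=\chi(Z)$.

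Split the components of $D$ as $D=F+U$. Then $Z\setminus U$ is the *Dehn filling* of the cusps in $F$. It is unique up to diffeomorphism [DG, Prop. 2.1].

### Previous results

Sufficiently long Dehn fillings of real-hyperbolic manifolds carry Einstein metrics [An, Ba]. Di Cerbo and Golla showed that the complex-hyperbolic analogue fails.

* For each $e\ge1$ there is a surface with four cusps, all of Euler number $e$, whose closed filling is not Einstein [DG, Thm. 1.1 and §4].
* For each $e>1$ there is a surface with $e+3$ cusps such that filling three of them gives a manifold with no Einstein metric with fibered cusps [DG, Thm. 1.2].

To my knowledge these are the best previous results. Both fill at least three cusps, and both rest on the Hitchin–Thorpe inequality or its noncompact version [DW].

Question 6.1 of [DG] asks, for given $e$, whether filling a *single* cusp of Euler number $e$ can be obstructed. The authors state without proof that two-cusped examples exist when $3\mid e$, provided the metric is required to be asymptotically complex-hyperbolic at the other cusp.

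One-cusped surfaces were found only recently, by Deraux and by Deraux–Stover [DeS]. Those of [DeS] have Euler number $12d$ with $d$ odd. Their fillings are minimal of general type with $c_1^2=c_2$, so neither the Hitchin–Thorpe obstruction nor LeBrun's obstruction [Le] applies to them.

### New results

The main theorem lowers the number of cusps from four to one. It answers Question 6.1 for infinitely many $e$, with no asymptotic hypothesis on the metric.

**Theorem A.** *For every $n\ge1$ there is a cusped surface with exactly one cusp, of Euler number $216n$, whose Dehn filling admits no Einstein metric. Nor does any closed smooth 4-manifold homotopy equivalent to this filling.*

Some restriction on the Euler number is necessary, since for a one-cusped surface it is divisible by 4 [DeS, §2].

Next, the Hitchin–Thorpe inequality is not the only obstruction to Einstein filling.

**Theorem B.** *For every odd $m\ge3$ there are infinitely many cusped surfaces, each having the same Euler number at all its cusps, whose closed filling $Y$ admits no Einstein metric, although*
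$$2\chi(Y)-3|\tau(Y)|=\tfrac13\big(1-4m^{-2}\big)\chi(Y)>0\qquad\text{and}\qquad\pi_1(Y)\cong\mathbb Z^4 .$$

Since $\pi_1(Y)$ is abelian, simplicial volume and volume entropy vanish. So the refinements of Hitchin–Thorpe involving these invariants give no obstruction either.

For noncompact fillings we need a class of metrics. In horospherical coordinates an unfilled cusp is $[0,\infty)\times N$. Here $N$ is a principal circle bundle over a torus with flat metric $h$. It has a connection form $\theta$, of period $2\pi$, with $d\theta=\kappa\,\mathrm{vol}_h$ and $\kappa$ constant. The model metrics are
$$g_0=dr^2+\exp(-2ar)\,h+\exp(-2br)\,\theta^2,\qquad b>0,\quad 0\le 2a\le b .$$
Call $g$ *cusp-like* if on each end it is uniformly equivalent to some $g_0$ and its first two $g_0$-covariant derivatives are bounded. This includes all metrics $C^2$-asymptotic to a complex-hyperbolic cusp ($b=2a$) or to a model fibered cusp ($a=0$).

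**Theorem C.** *For every positive multiple $e$ of 8 there is a cusped surface with a cusp of Euler number $e$ and the following property. If $M$ is obtained by filling only that cusp, then every cusp-like metric on $M$ satisfies*
$$\int_M|\mathrm{Ric}^\circ|^2\,d\mu\ \ge\ \frac{\pi^2e}{3},$$
*where $\mathrm{Ric}^\circ$ is the trace-free Ricci tensor. In particular no such metric is Einstein.*

In the other direction, fillings of small Euler number are Einstein.

**Theorem D.** *Let $M$ be obtained from any cusped surface $X$ by filling cusps whose Euler numbers have sum $e$. If*
$$\frac1e>\frac19+\frac1{3\chi(X)},\tag{1}$$
*then $M$ has a complete Kähler–Einstein metric, asymptotic to the complex-hyperbolic metric at each unfilled cusp. This applies whenever $e\le2$, and whenever $e\le8$ and $\chi(X)\ge25$. If $e=3$, then $M$ has a cusp-like Einstein metric if and only if $\chi(X)\ge2$.*

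Thus Question 6.1 has a negative answer for $e=1,2$. Here, as in [DG], asymptotically complex-hyperbolic metrics count as admissible. In §5 we also prove the case $3\mid e$ announced in [DG], for all cusp-like metrics. We do not settle the question for those $e\ge4$ divisible by neither 3 nor 8.

## 2. Quoted results

**(Q1) Existence and uniformization** ([Ko, TY]; see also [DeS, §2] and [DiS, §2]). Let $Z$ be a smooth projective surface and $U$ a disjoint union of smooth elliptic curves. Suppose that $(K_Z+U)^2>0$, and that $(K_Z+U)\cdot C>0$ for every irreducible curve $C\not\subset U$. Then $Z\setminus U$ has a complete Kähler–Einstein metric with negative Einstein constant. (For $U=0$ this is the Aubin–Yau theorem.) If moreover $U\neq0$ and $(K_Z+U)^2=3\chi(Z)$, then $(Z,U)$ is the toroidal compactification of a cusped surface.

**(Q2) Proportionality** ([Mu]; see also [BT, §2]). Let $(Z,D)$ compactify a cusped surface $X$ of holomorphic sectional curvature $-1$, and put $L=K_Z+D$. Then $L^2=3\chi(X)$ and $L\cdot D_i=0$. Also $L\cdot C=\frac3{4\pi}\mathrm{Area}(C\cap X)$ for every irreducible curve $C\not\subset D$.

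**(Q3) Asymptotics** [DFS, FHJ]. A Kähler–Einstein metric on a torus-like complex-hyperbolic cusp, complete at infinity and with the same Einstein constant, is asymptotic with all derivatives to the complex-hyperbolic metric.

**(Q4) Gauss–Bonnet.** For a metric on an oriented 4-manifold put
$$I(g)=\frac1{4\pi^2}\int\Big(2|W_+|^2+\frac{s^2}{24}-\frac{|\mathrm{Ric}^\circ|^2}2\Big)d\mu .$$
On a closed manifold $I(g)=2\chi+3\tau$, which equals $K^2$ for a complex surface. For an orbifold metric with cone angle $2\pi/m$ along a disjoint union of tori $U$, one has $I(g)=2\chi+3\tau-(1-m^{-2})U^2$ [AL].

**(Q5) Hitchin's equality case** [Hit]. A closed oriented Einstein 4-manifold with $2\chi=3|\tau|$ is flat or is covered by a K3 surface. In particular it has $\chi\le24$.

**(Q6) LeBrun's estimate** [Le, Prop. 3.2]. Let $Y$ be a surface of general type with minimal model $Y_{\min}$. Every Riemannian metric on $Y$ satisfies
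$$\frac1{4\pi^2}\int_Y\Big(2|W_+|^2+\frac{s^2}{24}\Big)d\mu\ \ge\ \frac23K_{Y_{\min}}^2 .$$

## 3. Proof of Theorem A

Let $S\to B$ be the elliptic modular surface of level 6. We use the following standard facts [Sh].

* The base $B=X(6)$ has genus one. There are twelve singular fibres, all of type $I_6$. Hence $\chi(S)=72$ and $\chi(\mathcal O_S)=6$, and $K_S\equiv6\Phi$, where $\Phi$ is a fibre.
* The 6-torsion sections $\sigma_\gamma$, for $\gamma\in G=(\mathbb Z/6)^2$, are 36 disjoint elliptic curves with $\sigma_\gamma^2=-6$.
* These sections meet the smooth part $\mathbb C^*\times\mathbb Z/6$ of a singular fibre in its 6-torsion points. So each component of a singular fibre meets six of them.
* Fibrewise translation $x\mapsto x+\sigma_\gamma$ defines a holomorphic action of $G$ on $S$ over $B$. It is simply transitive on the 36 sections.

Put $\Sigma=\sum_\gamma\sigma_\gamma$. Then
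$$(K_S+\Sigma)^2=2\cdot6\cdot36-6\cdot36=216=3\chi(S).$$
Let $C\not\subset\Sigma$ be an irreducible curve. If $C$ dominates $B$, then $K_S\cdot C>0$ and $\Sigma\cdot C\ge0$. Otherwise $K_S\cdot C=0$ and $\Sigma\cdot C>0$. So $(S,\Sigma)$ satisfies all the hypotheses of (Q1). This 36-cusped ball quotient is known; see Momot [Mo].

The action of $G$ on $S$ has fixed points. We remove them by letting $G$ act on a cover of the base as well.

Choose a connected unramified cover $B_n\to B$ of degree $n$. Let $B'\to B_n$ be multiplication by 6 on the elliptic curve $B_n$, and identify its deck group with $G$. The surface $S'=S\times_BB'$ is a connected unramified cover of $S$ of degree $36n$. The preimage $\Sigma'$ of $\Sigma$ consists of 36 disjoint sections, each of self-intersection $-6\cdot36n=-216n$.

Let $G$ act on $S'$ by
$$\gamma\cdot(x,b)=(x+\sigma_\gamma,\ \gamma b).$$
This action is free, because it is free on $B'$. It permutes the components of $\Sigma'$ simply transitively.

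Therefore $Z=S'/G$ is a smooth projective surface, and $D=\Sigma'/G$ is a *single* smooth elliptic curve. A neighbourhood of one component of $\Sigma'$ maps isomorphically onto a neighbourhood of $D$. Hence
$$D^2=-216n,\qquad \chi(Z)=72n,\qquad K_Z^2=0 .$$

The maps $S\leftarrow S'\to Z$ are finite and unramified. Both $K_S+\Sigma$ and $K_Z+D$ pull back to $K_{S'}+\Sigma'$. So $(Z,D)$ also satisfies all the hypotheses of (Q1). Thus $Z\setminus D$ is a cusped surface with one cusp, of Euler number $216n$, and $Z$ is its Dehn filling.

Finally, $K_Z^2=0$ gives $\tau(Z)=-48n$. Any closed 4-manifold homotopy equivalent to $Z$ therefore has $2\chi=3|\tau|$ and $\chi=72n>24$. By (Q5) it has no Einstein metric. ∎

**Remark.** Deraux and Stover ask which nilmanifolds occur as the cusp section of a one-cusped surface [DeS, §1.3]. None of the Euler numbers $216n$ occurs in their family.

## 4. Proof of Theorem B

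### 4.1 A line arrangement

The following lemma is the argument of Hirzebruch [Hir].

**Lemma 1.** *Consider a locally finite arrangement of complex lines in $\mathbb C^2$, not all parallel, in which every multiple point lies on exactly four lines. Let $\Gamma$ be a discrete group of holomorphic isometries that preserves the arrangement and acts freely. Suppose $\mathbb C^2/\Gamma$ is finitely covered by an abelian surface.*

*Let $Z$ be the blow-up of $\mathbb C^2/\Gamma$ at the $c$ images of the multiple points. Let $D$ be the strict transform of the image of the arrangement. Then $(Z,D)$ compactifies a cusped surface, and $\chi(Z)=c$.*

*Proof.* Blowing up separates the lines, so $D$ is a disjoint union of smooth elliptic curves. We have $\chi(Z)=c$ and $K_Z\equiv\sum E_j$, the sum of the exceptional curves.

The class $L=\sum E_j+D$ satisfies $L\cdot E_j=3$ and $L\cdot D=0$, so $L^2=3c$. Two non-parallel elliptic curves on an abelian surface have ample sum. So every irreducible curve not contained in the support of $L$ meets it, and has positive degree. Now apply (Q1). ∎

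Put $R=\mathbb Z[i]$, $\Lambda=(1+i)^{-1}R$ and $T=\frac12+\Lambda$. Then $\frac12R=\Lambda\sqcup T$. Multiplication by $i$ acts trivially on $\Lambda/R$, and it swaps the two elements $\frac12,\frac i2$ of $T/R$. Consider the following lines in the $(z,w)$-plane:

* *slanted* lines $w=uz+\lambda$, with $u^4=1$ and $\lambda\in R$;
* *vertical* lines $z=t$ and *horizontal* lines $w=t$, with $t\in T$.

This is the lift to $\mathbb C^2$ of Holzapfel's arrangement [Ho]; see also [DiS, §3]. Two distinct lines can meet only at a point of $(\frac12R)^2$. So there are two kinds of multiple point.

* **Type I:** $z,w\in\Lambda$ with $z-w\in R$. Such a point lies on four slanted lines.
* **Type II:** $z,w\in T$. Such a point lies on two slanted lines, one vertical line and one horizontal line.

### 4.2 Branched covers

Fix $m\ge3$ and a positive multiple $q$ of $4m$. Let $E=\mathbb C/qR$ and $A=E\times E$, and let $\tilde A$ be the blow-up given by Lemma 1. There are $2q^4$ points of type I and $4q^4$ of type II. Put $c=6q^4=\chi(\tilde A)$.

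Let $V,H\subset\tilde A$ be the unions of the vertical and of the horizontal boundary curves. Each of their components has self-intersection $-2q^2$. Each slanted boundary curve has self-intersection $-4q^2$. Also
$$K_{\tilde A}^2=-c,\qquad K_{\tilde A}\cdot(V+H)=-(V+H)^2=4c/3 .$$

The set $T/qR\subset E$ has $2q^2$ points. It is invariant under $-1$ and contains no 2-torsion point, so its sum is zero. By Abel's theorem there is a meromorphic function $f$ on $E$ with divisor
$$\sum_{t\in T/qR}[t]-2q^2[0].$$
At a point of type II, the zeros of $f(z)$ and $f(w)$ cancel along the exceptional curve. So on $\tilde A$ the divisor of $f(z)/f(w)$ is congruent to $V-H$ modulo $m$.

Let $\pi:Y\to\tilde A$ be the normalization of $\tilde A$ in the field obtained by adjoining $(f(z)/f(w))^{1/m}$. It is a smooth connected cyclic cover of degree $m$, totally ramified over $V+H$ and unramified elsewhere. The log canonical class of $\tilde A$ pulls back to that of $Y$, taken with the reduced preimage of the boundary. So by (Q1), $Y$ compactifies a cusped surface.

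The branch curves are elliptic, so $\chi(Y)=mc$. From $K_Y\equiv\pi^*\big(K_{\tilde A}+(1-\frac1m)(V+H)\big)$ we get
$$K_Y^2=m\Big(-c+(1-m^{-2})\frac{4c}3\Big)=\frac13(1-4m^{-2})\,\chi(Y).\tag{2}$$

**Lemma 2.** *Every Riemannian metric on $Y$ satisfies $\int_Y|\mathrm{Ric}^\circ|^2d\mu\ge\frac{8\pi^2}9\chi(Y)$. The same holds with $Y$ replaced by any connected finite unramified cover.*

*Proof.* The $c/3$ exceptional curves of type I miss $V+H$. They lift to $k=\chi(Y)/3$ disjoint $(-1)$-curves on $Y$.

Since $Y$ maps onto $A$, its Kodaira dimension is nonnegative. Its minimal model has $K_{Y_{\min}}^2\ge K_Y^2+k>0$, so $Y$ is of general type. By (Q4), (Q6) and (2),
$$\frac1{8\pi^2}\int_Y|\mathrm{Ric}^\circ|^2d\mu\ \ge\ \frac23(K_Y^2+k)-K_Y^2=\frac{2k-K_Y^2}3\ \ge\ \frac{\chi(Y)}9 .$$
In an unramified cover, $\chi$, $K^2$ and $k$ are all multiplied by the degree, so the same argument applies. ∎

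**Lemma 3.** *Each boundary curve of $Y$ maps isomorphically onto its image in $A$. Its Euler number is $4q^2$ if the image is slanted, and $2q^2/m$ otherwise. Moreover $\pi_1(Y)\to\pi_1(A)$ is an isomorphism.*

*Proof.* For curves over $V+H$, the claims follow from total ramification.

On the slanted curve $w=uz+\lambda$, the function $f(z)/f(w)$ has divisor $2q^2([x]-[0])$, where $x=-\lambda/u$ is a $q$-torsion point of $E$. The divisor $q([x]-[0])$ is principal and $m\mid q$. So this function is an $m$-th power, and the cover splits over the curve. This proves the first two assertions.

The map $z:Y\to E$ has connected general fibre $\Phi$, because $f$ has a simple zero. It has a section, namely a slanted boundary curve, so every fibre has a reduced component. Hence
$$\pi_1(\Phi)\to\pi_1(Y)\to\pi_1(E)\to1$$
is exact [No, Lemma 1.5].

Each exceptional curve of type II meets $V+H$ transversally in two points, so its preimage is a smooth rational curve. Thus the fibre $\Phi_t$ over $t\in T/qR$ is a copy of $\{t\}\times E$ with disjoint spheres attached, each at one point. In particular $\pi_1(\Phi_t)$ maps isomorphically onto $\pi_1(\{t\}\times E)$.

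A neighbourhood of $\Phi_t$ deformation retracts onto $\Phi_t$ and contains a general fibre. So the kernel of $\pi_1(Y)\to\pi_1(E)$ is the image of $\pi_1(\Phi_t)$. This kernel therefore maps isomorphically onto the kernel of $\pi_1(A)\to\pi_1(E)$, which proves the last assertion. ∎

### 4.3 Equalizing the Euler numbers

Now let $m$ be odd, and put
$$\Omega=\{(z,w)\in R^2:\ w-z\in(1+i)R,\ \ w-\bar z\in mR\}.$$
We compute the index of $\Omega\cap\ell$ in $R^2\cap\ell$ for the six directions $\ell$ of the arrangement.

* If $\ell$ is a coordinate axis, the index is $[R:(1+i)mR]=2m^2$.
* If $\ell=\{w=uz\}$, the first condition is automatic. Write $z=x+iy$. For $u=1,-1,i,-i$, the second condition says that $m$ divides $y$, $x$, $x+y$, $x-y$ respectively. So the index is $m$.

Let $Y'\to Y$ be the unramified cover corresponding to $q\Omega\subset qR^2=\pi_1(Y)$. It compactifies a cusped surface. By Lemma 3, its cusps have Euler number $4q^2\cdot m$ or $(2q^2/m)\cdot2m^2$, and these are equal.

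We have $\pi_1(Y')\cong\mathbb Z^4$. Formula (2) holds for $Y'$ and gives $\tau(Y')<0$, so $2\chi-3|\tau|=K^2_{Y'}$ has the stated value. By Lemma 2, $Y'$ has no Einstein metric. Letting $q$ vary gives infinitely many examples. This proves Theorem B. ∎

## 5. Noncompact fillings

Seiberg–Witten obstructions on manifolds with cusps have been studied directly, for example in [Di, Xu]. We instead reduce to the closed case, using the covers of §4.2 with $m\to\infty$.

### 5.1 Closing the ends

**Lemma 4.** *Let $g$ be a cusp-like metric on a Dehn filling $M=Z\setminus U$. For all large $m$ there are orbifold metrics $g_m$ on $Z$, with cone angle $2\pi/m$ along $U$, such that*
$$\int_Z\mathcal Q(g_m)\,d\mu\longrightarrow\int_M\mathcal Q(g)\,d\mu\qquad(m\to\infty)$$
*for each of $\mathcal Q=|W_+|^2,\ s^2,\ |\mathrm{Ric}^\circ|^2$.*

*Proof.* We work on one end. Consider a metric $dr^2+\alpha(r)^2h+\psi(r)^2\theta^2$, and put $p=\kappa\psi/\alpha^2$. By the structure equations, its curvature components in the natural orthonormal frame are fixed linear combinations of
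$$\frac{\alpha''}\alpha,\quad\frac{\psi''}\psi,\quad\Big(\frac{\alpha'}\alpha\Big)^2,\quad\frac{\alpha'\psi'}{\alpha\psi},\quad p^2,\quad p\frac{\alpha'}\alpha,\quad p\frac{\psi'}\psi.\tag{3}$$
Since $2a\le b$ and $b>0$, the model $g_0$ has bounded curvature and finite volume. Hence so does $g$.

Put $t=(\log m)/b$. Keep the metric $g$ on $\{r\le t\}$. On $\{t\le r\le t+1\}$, interpolate from $g$ to $g_0$ using a fixed cutoff function of $r-t$. The gradient and Hessian of $r$ are bounded for $g_0$, and $g$ is cusp-like. So the curvature here is bounded independently of $m$.

Fix smooth functions $\alpha_0,\psi_0$ on $[1,4]$, positive except that $\psi_0(4)=0$, such that:

* on $[1,2]$, $\alpha_0(x)=\exp(-ax)$ and $\psi_0(x)=\exp(-bx)$;
* on $[3,4]$, $\alpha_0$ is constant and $\psi_0(x)=4-x$.

On $\{t+1\le r\le t+4\}$ use
$$\alpha=\exp(-at)\,\alpha_0(r-t),\qquad\psi=\exp(-bt)\,\psi_0(r-t),$$
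and collapse the circle fibres at $r=t+4$. This performs the Dehn filling. With $\rho=t+4-r$, the metric near the core torus is
$$d\rho^2+\rho^2(\theta/m)^2+\mathrm{const}\cdot h.\tag{4}$$
This is an orbifold metric with cone angle $2\pi/m$.

The quantities (3) are bounded independently of $m$. Indeed $\exp((2a-b)t)\le1$, and near the core $\alpha'=\psi''=0$ and $p\psi'/\psi=\kappa\psi'/\alpha^2$. The modified region has volume $O(\exp(-(2a+b)t))$, which tends to zero. The unmodified regions exhaust $M$. The lemma follows. ∎

### 5.2 Proof of Theorem C

Write $e=8n$. Choose a subgroup $\Lambda_n\subset\Lambda$ of index $n$ and a surjective homomorphism $\phi:\Lambda_n\to\{\pm1,\pm i\}$. Let $\Gamma_n$ consist of the maps
$$(z,w)\mapsto(z+t,\ \phi(t)w+t'),\qquad t\in\Lambda_n,\quad t'\in t+R.\tag{5}$$
This is a group, because $i$ acts trivially on $\Lambda/R$. It is discrete and cocompact. It acts freely, because its elements with $t=0$ are translations. It contains the translation lattice $qR^2$ whenever $4n\mid q$. (Bielliptic quotients of Holzapfel's arrangement were first considered in [DiS].)

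The map (5) preserves the vertical and horizontal families. It sends the slanted line with parameters $(u,\lambda)$ to the one with parameters
$$\big(\phi(t)u,\ \ \phi(t)\lambda+t'-\phi(t)ut\big),$$
whose second entry lies in $R$. So $\Gamma_n$ preserves the arrangement and is transitive on the slanted lines.

Let $(Z,D)$ be given by Lemma 1. Write $D=F+U$, where $F$ is the single boundary curve coming from the slanted lines. There are $n$ orbits of points of type I and $2n$ of type II. Hence
$$\chi(Z)=3n,\qquad -F^2=K_Z\cdot F=4\cdot n+2\cdot2n=8n=e .$$

Let $g$ be a cusp-like metric on $M=Z\setminus U$. For large $m$, take $q=4mn$ and form $Y$ as in §4.2. The map $\tilde A\to Z$ is unramified, and the preimage of $U$ is $V+H$. So $Y\to Z$ is unramified over $M$, and has ramification index exactly $m$ along every curve over $U$. If $d$ is its degree, then $\chi(Y)=3nd$.

On each end of the cover, $\theta/m$ lifts to a connection form of period $2\pi$. By (4), the metric $g_m$ of Lemma 4 lifts to a smooth metric on the Dehn filling $Y$. Apply Lemma 2 to this metric and divide by $d$:
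$$\int_Z|\mathrm{Ric}^\circ(g_m)|^2d\mu\ \ge\ \frac{8\pi^2}9\cdot3n=\frac{\pi^2e}3 .$$
Now let $m\to\infty$ and use Lemma 4. ∎

### 5.3 The Hitchin–Thorpe range

The next statement is a version of the Dai–Wei inequality [DW] for cusp-like metrics. It does not apply to Theorem C, where $e=8n<9n=3\chi$.

**Proposition 5.** *Let $M=Z\setminus U$ be a noncompact Dehn filling of $X$, and let $e$ be the sum of the filled Euler numbers. If $e\ge3\chi(X)$, then $M$ has no cusp-like Einstein metric.*

*Proof.* By (Q2) and adjunction, $K_Z^2=3\chi(X)-e+U^2$. So (Q4) and Lemma 4 give $I(g)=3\chi(X)-e\le0$ for every cusp-like $g$. If $g$ is Einstein, its scalar curvature must vanish, so $g$ is Ricci-flat. But a complete noncompact manifold with $\mathrm{Ric}\ge0$ has infinite volume [Ya], whereas $g$ has finite volume. ∎

This yields the single-cusp examples with $3\mid e$ announced in [DG]. Let $\omega$ be a primitive cube root of unity, and now put $R=\mathbb Z[\omega]$ and $\Lambda=(1-\omega)^{-1}R$. Use the lines $w=uz+\lambda$ with $u^3=1$ and $\lambda\in R$, together with the lines $z=t$ with $t\in\Lambda$. The multiple points are the $(z,w)\in\Lambda^2$ with $z-w\in R$. Each lies on three slanted lines and one vertical line.

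Define $\Gamma_n$ by (5), with $\phi$ mapping onto the cube roots of unity. Lemma 1 gives a cusped surface with $\chi=n$, in which the slanted lines form one cusp of Euler number $3n$. Proposition 5 applies to the filling of that cusp.

## 6. Proof of Theorem D

Write $D=F+U$, with $M=Z\setminus U$ and $F^2=-e$. Put $\chi=\chi(X)$, $L=K_Z+D$ and $P=K_Z+U=L-F$. By (Q2) and (1),
$$P^2=3\chi-e>0,\qquad P\cdot L=3\chi>0 .$$
By (Q1) and (Q3), it suffices to show that $P\cdot C>0$ for every irreducible curve $C\not\subset U$.

Suppose that $P\cdot C\le0$. A component $D_i$ of $F$ has $P\cdot D_i=-D_i^2>0$, so $C\not\subset D$. Put $j=C\cdot F$ and $l=C\cdot U$. Then
$$0<L\cdot C=P\cdot C+j\le j.\tag{6}$$

*Step 1: $C$ is a smooth rational curve.* If $C^2\ge0$, then $C$ lies in the closure of the component of the positive cone containing $L$ and $P$. The Hodge index theorem would then give $P\cdot C>0$. Hence $C^2<0$.

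Also $K_Z\cdot C\le-l\le0$. By adjunction $C$ is smooth and rational, and one of the following holds:

* $C^2=-1$ and $l\le1$;
* $C^2=-2$ and $l=0$.

*Step 2: a lower bound on $j$* (compare [DiS, §2]). The curve $C\cap X$ is a hyperbolic sphere with at most $j+l$ punctures. By the Schwarz lemma, its area in $X$ is at most $2\pi(j+l-2)$. By (Q2) and adjunction,
$$j+l-2-C^2=L\cdot C\le\tfrac32(j+l-2),$$
that is, $j+l\ge2-2C^2$. So $j\ge3$ in the first case and $j\ge6$ in the second. In both cases $-C^2/j^2\le1/9$.

*Step 3: contradiction.* Apply the Hodge index inequality to $L$ and $C+\frac jeF$. Using $L\cdot F=0$ and (6), we get
$$3\chi\Big(C^2+\frac{j^2}e\Big)\le(L\cdot C)^2\le j^2 .$$
Hence
$$\frac1e\le\frac{-C^2}{j^2}+\frac1{3\chi}\le\frac19+\frac1{3\chi},$$
which contradicts (1). This proves the first assertion.

Inequality (1) holds if $e\le2$, if $e=3$ and $\chi\ge2$, and if $e\le8$ and $\chi\ge25$.

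It remains to treat $e=3$ and $\chi=1$. By (Q2) and Noether's formula, $-D^2=4\chi-12\chi(\mathcal O_Z)$, which is divisible by 4. So $U\ne0$, and Proposition 5 shows that $M$ has no cusp-like Einstein metric. ∎
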